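\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rema}[theo]{Remark}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\F{\mathbb F}
\def\cL{\mathcal L}
\def\cP{\mathcal P}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}

\begin{document}
\title{Realization of root systems by symmetries of torus manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
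Kuroki and Masuda attached to a torus manifold $M$ a root system $R(M)$ which bounds the root system of every compact connected Lie group extending the torus action. We determine, for an arbitrary torus manifold, which subsystems of $R(M)$ come from such groups. In particular, an irreducible subsystem is realized as soon as each of its roots is realized separately. If $R(M)$ has no root of type 1, for instance if $H^*(M)$ is generated by $H^2(M)$ or the Euler characteristic is odd, then $\mathrm{Diff}(M)$ has exactly one conjugacy class of maximal compact connected subgroups containing the torus. In general there need not be a largest realized root system, and the standard $10$-sphere has infinitely many such conjugacy classes. We also answer the question of Kuroki and Masuda on stable complex structures in the negative and prove a corrected version of it.
\end{abstract}

\maketitle

\section{Introduction}

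Demazure \cite{de70} described the automorphism group of a complete non-singular toric variety by roots which are read off from its fan. For a symplectic toric manifold, Masuda \cite{masu10} defined a root system from the moment polytope. It contains the roots of every compact group of symplectomorphisms containing the torus, and one such group attains it. In both settings the roots tell exactly how far the compact torus can be enlarged.

A \emph{torus manifold} is a closed connected orientable smooth $2n$-manifold $M$ on which an $n$-torus $T$ acts smoothly and effectively with a fixed point (\cite{ha-ma03}). We call a compact connected Lie subgroup $G$ of $\Diff(M)$ containing $T$ an \emph{extension}, and write $\Delta(G)$ for its root system with respect to the maximal torus $T$. Let $M_1,\dots,M_m$ be the characteristic submanifolds of $M$. Kuroki and Masuda \cite{ku-ma} defined a root system $R(M)\subset\Z^m$, whose elements have the form $\pm e_i$ (\emph{type} 1) or $\pm e_i\pm e_j$ (\emph{type} 2). Their main theorem says that $\Delta(G)$ is a subsystem of $R(M)$ for every extension $G$. Hence its factors are of type A, B or D, and only type A occurs when $H^*(M)$ is generated by $H^2(M)$. This is only an upper bound: an example of Wiemeler in \cite[Section 4]{ku-ma} shows that it need not be attained.

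The closest further results are also due to Wiemeler. In \cite{wiem12} he describes torus manifolds with a \emph{given} non-abelian action by means of blow-downs of fibre bundles. In \cite{wiem14} he proves that a \emph{quasitoric} manifold has, for a suitable smooth structure, an extension into which every other one can be conjugated. The conjugation takes place in $\Homeo(M)$, and in $\Diff(M)$ for groups that are smooth in that particular structure. A relation between $R(M)$ and wedges of polytopes, again for quasitoric manifolds, was announced by Kuroki \cite{kuro}.

In this paper we prove a converse to the theorem of Kuroki and Masuda for every torus manifold with its given smooth structure. Nothing is assumed about the cohomology or the orbit space, and the action need not be locally standard. A subsystem $\Phi$ of $R(M)$ is \emph{realized} if $\Phi=\Delta(G)$ for an extension $G$. Two extensions are \emph{equivalent} if they are conjugate by a diffeomorphism which commutes with $T$ and preserves each $M_i$.

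Our criterion involves only the $T$-action. A root $\pm e_i\pm e_j$ is \emph{non-singular} if $M_i$ and $M_j$, suitably oriented, span a $T$-invariant pencil without singular members. There is a similar transversality condition for a set of roots of type 1 (Definition~\ref{defi:ns}), which is vacuous for the empty set. Let $R^\circ(M)$ be the set of non-singular roots. A subsystem $\Phi$ divides $\{1,\dots,m\}$ into blocks, on each of which it is the root system of $\U(l)$, of $\SO(2l+1)$, or of $\SO(2l)$ with $l\ge2$. We speak of A-, B- and D-blocks.

\begin{theo}[see Theorems~\ref{theo:real} and~\ref{theo:conj}]\label{theo:1}
Let $M$ be a torus manifold and $\Phi$ a subsystem of $R(M)$ with $d$ D-blocks. Let $\Phi_1$ consist of one pair $\pm e_i$ from each B-block of $\Phi$.
\begin{enumerate}
\item $\Phi$ is realized if and only if each of its roots of type 2 is non-singular and $\Phi_1$ is non-singular.
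\item The extensions with root system $\Phi$ which contain a given extension with root system $\Phi_1$ fall into at most $2^{d\,b_1(M)}$ equivalence classes, where $b_1(M)$ is the first Betti number.
\end{enumerate}
\end{theo}

Thus $R^\circ(M)$ is exactly the union of all the $\Delta(G)$. The main point of (1) is that roots realized one at a time, by unrelated actions, are realized by a single group as long as there is at most one B-block. By (2), an extension with only A-blocks is determined by its roots. This leads to a complete classification when type 1 is absent.

\begin{theo}[see Theorem~\ref{theo:max} and Lemma~\ref{lemm:type1}]\label{theo:2}
Suppose that $R(M)$ has no root of type 1. This holds if $H^*(M)$ is generated by $H^2(M)$, if $\chi(M)$ is odd, or if some Pontryagin number of $M$ is non-zero. Then $G\mapsto\Delta(G)$ is a bijection from equivalence classes of extensions to subsystems of $R^\circ(M)$. There is an extension $G_M$ with $\Delta(G_M)=R^\circ(M)$, and every extension is equivalent to a subgroup of $G_M$.
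\end{theo}

One would like the last sentence to hold for all torus manifolds. It does not, and each of the ways of failing that Theorem~\ref{theo:1} leaves open actually occurs.

\begin{theo}[see Section~\ref{sect:ex}]\label{theo:3}\leavevmode
\begin{enumerate}
\item There is a simply connected torus manifold of dimension $8$ with two non-singular roots of type 1 which are not roots of a common extension.
\item The sphere $S^{10}$ with its standard torus action has infinitely many maximal extensions, all with the same root system, no two of which are conjugate in $\Homeo(S^{10})$.
\item There is a torus manifold of dimension $6$ with $b_1=1$ having two non-conjugate extensions with root system $\{\pm e_1\pm e_2\}$.
\end{enumerate}
\end{theo}

For an invariant stable complex structure $J$, Kuroki and Masuda define a subsystem $R(M,J)$ of $R(M)$ and ask whether it is the root system of a compact group preserving $J$. The answer is no (Example~\ref{exam:J}). We prove that $R(M,J)\cap R^\circ(M)$ is the sharp bound when $J$ is allowed to vary among the structures inducing the same normal orientations on the $M_i$ (Theorem~\ref{theo:J}).

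We comment on the origin of the method. We write a manifold with an extension in the form $\{(y,u)\in Y\times V: |u_r|^2=f_r(y)\}/H$, where $Y$ is a manifold with corners and $V$ is a representation, and then enlarge $V$ while keeping $Y$. Descriptions of this kind are classical for actions modelled on standard representations (see \cite{bred72}). For tori they amount to Lerman's cutting \cite{lerm95} and its inverse \cite{kars,ka-ku}, and for polytopes the enlargement of $V$ is the wedge construction of \cite{bbcg}. The orbit types found in Section~\ref{subs:exist} are known from \cite{wiem12}. The idea of recovering an action from an intersection of characteristic submanifolds comes from \cite{wiem12,wiem14}.

The paper is arranged as follows. Section~\ref{sect:sub} attaches a compact group to each subsystem of $R(M)$. In Section~\ref{sect:coord} we introduce homogeneous coordinates and show that every extension has them. Section~\ref{sect:ns} treats non-singular roots, and Theorems~\ref{theo:1} and~\ref{theo:2} are proved in Section~\ref{sect:main}. Stable complex structures are discussed in Section~\ref{sect:J}, and Section~\ref{sect:ex} proves Theorem~\ref{theo:3}. We use the standard facts on slices, principal orbits and equivariant tubular neighbourhoods \cite{bred72} without comment.

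\section{Subsystems of the root system of a torus manifold}\label{sect:sub}

In this section we fix notation and show that, as an abstract group containing $T$, an extension depends only on its root system.

A \emph{characteristic submanifold} of $M$ is a codimension two component of the fixed set of a circle subgroup of $T$ which contains a $T$-fixed point. For $i\in[m]=\{1,\dots,m\}$, let $v_i\in\Hom(S^1,T)$ be a primitive element whose image fixes $M_i$. It is unique up to sign. The torus $T^m=S_1\times\dots\times S_m$ acts on $M$ through $\lambda=\prod v_i\colon T^m\to T$. We write $e_i$ for the $i$-th coordinate character of $T^m$ and $\C_i$ for the corresponding module. For $I\subset[m]$ put $T^I=\prod_{i\in I}S_i$ and $\C^I=\bigoplus_{i\in I}\C_i$. For $x\in M$ put $I(x)=\{i: x\in M_i\}$.

\begin{lemm}\label{lemm:cross}
As a real $T^{I(x)}$-module, the tangent space $\tau_xM$ is the sum of $\C^{I(x)}$ and a trivial module. If $p\in M^T$, then $\{v_i\}_{i\in I(p)}$ is a basis of $\Hom(S^1,T)$, and the weights of $\tau_pM$ are $\pm w_i$ for the dual basis $\{w_i\}$.
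\end{lemm}

\begin{proof}
Choose an invariant metric. The circle $S_i$ acts faithfully on the normal plane of $M_i$ at $x$. If $S_j$, $j\in I(x)$, acts non-trivially on this plane, then it is also the normal plane of $M_j$. Then $M_i=M_j$, as both are closed, connected and totally geodesic. This proves the first claim. The second holds because $\tau_pM$ is a faithful $T$-module of dimension $2n$.
\end{proof}

Hence $\lambda^*\alpha=\sum\langle\alpha,v_i\rangle e_i$ identifies $\Hom(T,S^1)$ with a direct summand of $\Z^m$. The root system of \cite{ku-ma} is
\[
R(M)=\Hom(T,S^1)\cap\{\pm e_i,\ \pm e_i\pm e_j\ (i\ne j)\}.
\]
Let $r_\alpha$ be the orthogonal reflection of $\Z^m$ defined by $\alpha$. A \emph{subsystem} is a possibly empty subset $\Phi\subset R(M)$ preserved by $r_\alpha$ for all $\alpha\in\Phi$. We shall often use the following consequence of the root space decomposition.
\begin{enumerate}
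\item[$(*)$] If a compact connected group acts on $M$ and its maximal torus fixes $x$, then each root is either a root of the isotropy group at $x$ or a weight of the tangent space to the orbit. In particular, the group fixes $x$ if no root is a weight of $\tau_xM$.
\end{enumerate}

The next lemma is essentially in \cite[Section 4]{ku-ma}, where the roots are rescaled before being placed in $R(M)$. We need to know that no rescaling is necessary.

\begin{lemm}\label{lemm:roots}
Let $G$ be an extension, $\alpha\in\Delta(G)$, and let $g\in N_G(T)$ represent the Weyl reflection of $\alpha$. Then $\alpha\in R(M)$, and $g$ acts on $\Hom(T,S^1)$ as $r_\alpha$. If $\alpha=\pm e_i\pm e_j$, then $g$ exchanges $M_i$ and $M_j$ and preserves the other $M_k$. If $\alpha=\pm e_i$, then $g$ preserves every $M_k$, and $\alpha$ is not a root of $G_p$ for any $p\in M^T$.
\end{lemm}

\begin{proof}
We have $gM_k=M_{\sigma(k)}$ and $gv_kg^{-1}=\pm v_{\sigma(k)}$ for a permutation $\sigma$. By \cite[Lemma 2.1]{wiem12} (see also \cite[Section 3.3]{ku-ma}), this signed permutation is $r_\beta$ with $\beta=e_i$ or $\beta=e_i\pm e_j$. Thus $\alpha$ is a multiple of $\beta$. For $p\in M^T$ we have $G_p\subset\SO(\tau_pM)$, so the roots of $G_p$ have the form $\pm w_k\pm w_l$ with $k\neq l$, and such a character has at least two non-zero coordinates. By $(*)$, $\alpha$ is either of this form or equal to some $\pm w_k$. In both cases one of its coordinates is $\pm1$, so $\alpha=\pm\beta$.
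\end{proof}

Let $\Phi$ be a subsystem. Write $i\sim j$ if $i=j$ or $\Phi$ contains $e_i-e_j$ or $e_i+e_j$. Applying reflections shows that this is an equivalence relation. Its classes $I_1,\dots,I_s$ are the \emph{blocks} of $\Phi$. Fix $i$ in each block and choose the signs of the other $v_j$ in that block so that $e_i-e_j\in\Phi$. \emph{We always make such a choice.} Then $\Phi$ is invariant under all permutations of a block $I$, so that $\Phi\cap\Z^I$ is one of
\[
\{e_i-e_j\},\qquad \{\pm e_i,\ \pm e_i\pm e_j\},\qquad \{\pm e_i\pm e_j\}\ \text{ with }|I|\ge2,
\]
where $i,j\in I$ are distinct. We call $I=I_r$ an A-, B- or D-block accordingly, and let $K_r$ be $\U(\C^I)$, $\SO(\C^I\oplus\R)$ or $\SO(\C^I)$. The group $K_\Phi=\prod K_r$ has maximal torus $T^m$ and root system $\Phi$. A \emph{$\Phi$-action} is a smooth action of $K_\Phi$ on $M$ extending that of $T^m$.

\begin{lemm}\label{lemm:group}
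The extensions with root system $\Phi$ are the images of the $\Phi$-actions. Two $\Phi$-actions with the same image are conjugate by an element of $T$.
\end{lemm}

\begin{proof}
The roots of $K_\Phi$ are trivial on $\Ker\lambda$, so this subgroup is central and $K_\Phi/\Ker\lambda$ has maximal torus $T$. By Lemma~\ref{lemm:roots}, an extension $G$ with $\Delta(G)=\Phi$ has the same roots and reflections as this quotient, hence the same root datum. By the isomorphism theorem for compact connected groups, the identity of $T$ extends to an isomorphism $K_\Phi/\Ker\lambda\to G$, which is unique up to conjugation by $T$. Conversely, any $\Phi$-action induces an effective action of $K_\Phi/\Ker\lambda$, since every element is conjugate into $T$.
\end{proof}

If $\Psi\subset\Phi$ is a subsystem and no block of $\Phi$ contains two B-blocks of $\Psi$, then the signs can be chosen to suit both systems, and $K_\Psi\subset K_\Phi$. In this case every $\Phi$-action restricts to a $\Psi$-action.

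\section{Homogeneous coordinates}\label{sect:coord}

In this section we introduce a smooth analogue of the homogeneous coordinates of a toric variety \cite{cox95}. The manifolds in the first two subsections need not be connected or orientable.

\subsection{Coordinates and bases}

Let a subset $\Lambda\subset[m]$ be partitioned into blocks $I_1,\dots,I_s$. A \emph{model} is a sum $V=\bigoplus V_r$, where $V_r$ is either $\C^{I_r}$ as a vector space over $\F_r=\C$, or one of $\C^{I_r}$ and $\C^{I_r}\oplus\R$ as a vector space over $\F_r=\R$. Let $K_r$ be $\U(V_r)$ or $\SO(V_r)$ respectively, and let $H_r\subset\F_r$ be the group of unit scalars. Put $K=\prod K_r\supset T^\Lambda$ and $H=\prod H_r$. Note that $K_r$ is transitive on the unit sphere $S(V_r)$. A subsystem $\Phi$ has an evident model $V_\Phi$ with $K=K_\Phi$.

\begin{defi}
\emph{Coordinates} on a closed $K$-manifold $X$ consist of $K$-equivariant $\F_r$-line bundles $L_r$ and invariant sections $z_r$ of $V_r\otimes_{\F_r}L_r$ such that
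\begin{enumerate}
\item[(C1)] each $z_r$ is transverse to the zero section;
\item[(C2)] for all $x$ and $r$, the stabilizer of $z_r(x)$ in $K_r$, acting on the factor $V_r$ alone, fixes $x$ and acts trivially on the fibres at $x$ of all the $L_q$.
\end{enumerate}
For $i\in I_r$ we write $z^i$ for the $\C_i$-component of $z_r$ and $X_i$ for its zero set.
\end{defi}

Choose invariant metrics, and let $Z\to X$ be the principal $H$-bundle of tuples of unit vectors in $L_1^*,\dots,L_s^*$. The sections define a $K\times H$-map $z\colon Z\to V$. Condition (C1) says that $0$ is a regular value of each $z_r$, and (C2) says that $z$ preserves the isotropy groups in $K$.

We call smooth functions $f_1,\dots,f_s\ge0$ on a compact manifold with corners $Y$ \emph{boundary functions} if, around each point, the $q$ functions among them that vanish at the point are the first coordinates of a chart to $[0,\infty)^q\times\R^k$. We then put
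\[
Z(Y,V)=\{(y,u)\in Y\times V: |u_r|^2=f_r(y)\text{ for all }r\}.
\]

\begin{lemm}\label{lemm:base}
Let $Z$ be a closed $K$-manifold and $z\colon Z\to V$ a smooth $K$-map which preserves isotropy groups, with $0$ a regular value of each $z_r$. Then $Y=Z/K$ is a manifold with corners whose smooth functions are the invariant smooth functions on $Z$. The $f_r=|z_r|^2$ are boundary functions, and the natural map $Z\to Z(Y,V)$ is a diffeomorphism. Conversely, every $Z(Y,V)$ with its projection to $V$ satisfies these hypotheses and has quotient $Y$.
\end{lemm}

\begin{proof}
Take $\tilde x\in Z$ and number the blocks so that $z_r(\tilde x)=0$ exactly for $r\le q$. The open set where $z_r\ne0$ for all $r>q$ maps equivariantly onto $\prod_{r>q}S(V_r)$. Let $\Sigma$ be the fibre through $\tilde x$. Its stabilizer in $\prod_{r>q}K_r$ acts trivially on it, so this open set is $\prod_{r>q}S(V_r)\times\Sigma$.

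The differential at $\tilde x$ of $(z_1,\dots,z_q)|_\Sigma$ is $\prod_{r\le q}K_r$-equivariant, and its components are surjective. Since $V_1,\dots,V_q$ are irreducible and pairwise non-isomorphic real modules, it is surjective. The zero set of this map is fixed by $\prod_{r\le q}K_r$. Extend local coordinates on the zero set to invariant functions $w=(w_1,\dots,w_k)$. Then a neighbourhood of $K\tilde x$ is identified with an open subset of
\begin{equation}\label{eq:local}
\prod_{r\le q}V_r\times\prod_{r>q}S(V_r)\times\R^k
\end{equation}
by means of $z_r$, $z_r/|z_r|$ and $w$. Restricting to real lines in the $V_r$ and using Whitney's theorem on even functions \cite{whit43}, we see that the invariant smooth functions there are the smooth functions of $(f_1,\dots,f_q,w)$. These maps therefore form an atlas of $Y$. Over such a chart $Z(Y,V)$ also has the form \eqref{eq:local}, and all the assertions follow.
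\end{proof}

For a manifold $X$ with coordinates, $H$ acts on $Y=Z/K$ preserving the $f_r$, and
\[
X\cong X(Y,V):=Z(Y,V)/H.
\]
We call $Y$ the \emph{base} of $X$. An \emph{isomorphism} of bases is an $H$-diffeomorphism which matches each $f_r$ up to a positive smooth factor. The base does not depend on the metrics up to isomorphism. After rescaling the $u_r$, an isomorphism of bases induces a $K$-diffeomorphism of the manifolds $X(Y,V)$ which matches the sets $X_i$.

We shall use three operations.

\smallskip\noindent\emph{Change of model.} Let $V'$ be another model with the same list of fields $\F_1,\dots,\F_s$. The isotropy group of $(y,u)$ in $H$ is
\[
\{h\in H_y: h_r=1\text{ whenever }f_r(y)>0\},
\]
which does not depend on the model. So $H$ acts freely on $Z(Y,V')$, and $X(Y,V')$ is a closed manifold with coordinates and with the same base $Y$.

\smallskip\noindent\emph{Restriction.} Let $\Omega\subset\Lambda$ meet every block with $\F_r=\R$. Deleting the summands $\C_i$, $i\notin\Omega$, from $V$ gives a model $V|_\Omega$. By \eqref{eq:local}, $X|_\Omega:=\bigcap_{i\in\Lambda\setminus\Omega}X_i$ is a submanifold, and the coordinates restrict to coordinates on it with model $V|_\Omega$. If $\Omega$ meets every block, then $X|_\Omega=X(Y,V|_\Omega)$, so the base is unchanged.

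\smallskip\noindent\emph{Unitary refinement.} Let $\cP$ be a partition of $\Lambda$ refining the blocks, and put $\U(\cP)=\prod_{I\in\cP}\U(\C^I)\subset K$. For $I\in\cP$ contained in $I_r$, take the line bundle $L_r\otimes_{\F_r}\C$ and the $\C^I$-component $z_I$ of $z_r$. These are coordinates on the $\U(\cP)$-manifold $X$, with the same sets $X_i$. Indeed, an element of $\U(\C^I)$ fixing $z_I(x)$ fixes $z_r(x)$, which gives (C2). Condition (C1) is clear where $z_r=0$. At a point of $Z$ where $z_I=0$ and $z_r\ne0$, the map $z_r$ sends the $K_r$-orbit onto a sphere whose tangent space contains $\C^I$.

\subsection{Uniqueness}

\begin{lemm}\label{lemm:unique}
Suppose that each $V_r$ is a complex line or a real $3$-space. If $(L_r,z_r)$ and $(L_r',z_r')$ are coordinates on a $K$-manifold $X$ with the same sets $X_i$, then there are equivariant isomorphisms $L_r\to L_r'$ taking $z_r$ to $z_r'$. In particular, the two bases are isomorphic.
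\end{lemm}

\begin{proof}
The sections $z_r$ and $z_r'$ have the same zeros and elsewhere determine the same $\F_r$-line in $V_r$. This is clear in the complex case. In the real case the zero set is the fixed set of $K_r=\SO(3)$, and the line is the axis of the identity component of the isotropy group. So the isomorphism exists uniquely off the zero set, and is equivariant there.

Near a zero, choose $K_r$-invariant frames, so that $z_r,z_r'$ become $K_r$-maps to $V_r$, and choose a chart $(z_r,w)$ with $w$ invariant. Off the zero set, $z_r'=hz_r$ with $h$ invariant. For a unit vector $e\in V_r$, the function $\langle z_r'(ae,w),e\rangle$ is smooth and odd in $a\in\R$. It therefore equals $a\,g(a^2,w)$ with $g$ smooth. Thus $h=g(|z_r|^2,w)$ extends smoothly, and by symmetry so does $1/h$.
\end{proof}

\begin{prop}\label{prop:core}
Let $X,X'$ be $\U(\cP)$-manifolds with coordinates, all $\F_r$ being $\C$, and let $\Omega$ contain exactly one element of each member of $\cP$. Suppose that there is a $T^\Omega$-diffeomorphism $X|_\Omega\to X'|_\Omega$ matching the zero sets of the $i$-th coordinates for all $i\in\Omega$. Then $X$ and $X'$ are $\U(\cP)$-diffeomorphic.
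\end{prop}

\begin{proof}
The bases of $X$ and $X'$ are those of $X|_\Omega$ and $X'|_\Omega$. These are isomorphic by Lemma~\ref{lemm:unique}.
\end{proof}

\subsection{Existence}\label{subs:exist}

\begin{theo}\label{theo:coord}
Every $\Phi$-action on a torus manifold $M$ has coordinates with model $V_\Phi$ such that the zero set of $z^i$ is $M_i$ for each $i\in[m]$.
\end{theo}

\begin{proof}
Fix a block, say $I=I_r=\{1,\dots,l\}$, and let $\mathbb P(V_r)$ be the space of $\F_r$-lines in $V_r$. We first find a closed $K$-invariant submanifold $F$, possibly empty, and a smooth $K$-map $\varphi\colon M\setminus F\to\mathbb P(V_r)$ with the following properties:
\begin{enumerate}
\item[(a)] $K_r$ fixes $F$ pointwise, and the normal spaces of $F$ are isomorphic to $V_r$;
\item[(b)] the subgroup of $K_r$ fixing the line $\varphi(x)$ pointwise fixes $x$;
\item[(c)] for $i\in I$, the set $M_i':=F\cup\varphi^{-1}\{u_i=0\}$ is $M_i$.
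\end{enumerate}
By equivariance such a $\varphi$ is a submersion. Properties (a) and (b) force it to be the obvious projection on the fibres of an equivariant tubular neighbourhood of $F$. So they already imply that $M_i'$ is a closed submanifold of codimension two.

\smallskip\noindent\emph{Step 1: A-blocks.} If $l=1$, take $F=M_1$. For $l\ge2$ put
\[
N=M_2\cap\dots\cap M_l,\quad F=M_1\cap N,\quad P=\U(\C^{I\setminus\{1\}}),\quad P'=S_1\times P.
\]
By Lemma~\ref{lemm:cross} and $(*)$, $P$ fixes $N$ and $K_r$ fixes $F$. A representation is determined by its weights, so (a) holds. No root vanishes on a basis of $\Hom(S^1,T)$, so a $T$-fixed point lies on all but at most one of $M_1,\dots,M_l$. The Weyl group permutes these transitively, whence $N\ne\emptyset$.

As a $P$-module, $\mathfrak u(l)/\mathfrak u(l-1)=\R\oplus\C^{l-1}$. Hence a closed connected subgroup of $K_r$ containing $P$ is $P$ or $P'$, or contains $\SU(l)$. The last group contains an element exchanging $M_1$ and $M_2$, so it fixes no point of $N\setminus F$. Now let $k\in K_r$ and $x,kx\in N\setminus F$. Comparing the identity components of the isotropy groups, we see that $k$ normalizes $P$ or $P'$. Then either $k\in P'$, or $l=2$ and $k$ exchanges $M_1$ and $M_2$. The latter would give $kx\in F$. Therefore
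\[
K_r\times_{P'}(N\setminus F)\longrightarrow M\setminus F
\]
is injective. It is an immersion: the complement $\C^{l-1}$ of the Lie algebra of $P'$ injects into $\tau_xM$ and has no non-zero $P$-fixed vector, while $P$ fixes $\tau_xN$. The dimensions agree, so the map is an open embedding. By (a), $K_rN$ also contains a neighbourhood of $F$. Thus $K_rN$ is open and closed in $M$, and the map is a diffeomorphism.

Let $\varphi$ be the resulting projection to $K_r/P'=\mathbb P(V_r)$. Then (b) holds. A connected subgroup of $K$ commuting with $S_i$ preserves $M_i$. It follows that the other factors of $K$ preserve $N$, $F$ and $\varphi$. It also follows that, for $i\ge2$, the non-empty set $M_i'=\U(\C^{I\setminus\{i\}})N$ lies in $M_i$. Since $M_i$ is connected, they are equal. The Weyl group gives (c) for $i=1$.

\smallskip\noindent\emph{Step 2: B- and D-blocks.} Put $c=\dim V_r\ge3$ and $P=\SO(c-1)$, a maximal connected subgroup of $K_r$. Let $p\in M^T$. For $i\in I$, the vector $2e_i$ is a character of $T$, so $I\subset I(p)$. By Lemma~\ref{lemm:cross} and $(*)$, $\SO(\C^I)$ fixes $p$. If $K_r$ fixes $p$, the weights show that $\tau_pM$ is the sum of $V_r$ and a trivial module. Otherwise $c=2l+1$, the orbit of $p$ is tangent to $\C^I$, and $\SO(\C^I)=P$ acts trivially on the slice. In both cases every point near $p$ is fixed by a conjugate of $P$. By the principal orbit theorem this holds on all of $M$. Hence each $K_r$-orbit is a point, $S^{c-1}$ or $\R P^{c-1}$.

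Let $F=M^{K_r}$, and let $\varphi(x)$ be the line annihilated by the isotropy algebra of $x$ in $K_r$. These algebras have constant dimension on $M\setminus F$, so $\varphi$ is smooth, and (b) holds. If $\nu$ is a normal space of $F$, the same rule defines a fibre bundle $S(\nu)\to\R P^{c-1}$ with fibre $S(\nu^P)$. Its total space is a sphere of dimension at least two, so its fibre has two components. Thus $\dim\nu^P=1$ and $S(\nu)\cong K_r/P$. The invariant metric on $K_r/P$ is unique up to scale, so $S(\nu)$ and $S(V_r)$ are equivariantly isometric. This gives (a).

The list of orbits shows that $M_i'$ is the whole fixed set of $S_i$. It also shows that each $K_r$-orbit meets $M_i'$ in exactly one orbit of the normalizer $Q=\mathrm S(\mathrm O(2)\times \mathrm O(c-2))$ of $S_i$ in $K_r$. Hence $M_i'/Q\cong M/K_r$ is connected. Each component of $Q$ contains a representative of a Weyl group element which only changes signs, so $Q$ preserves the component $M_i$ of $M_i'$ by Lemma~\ref{lemm:roots}. This proves (c).

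\smallskip\noindent\emph{Step 3: the coordinates.} On $M\setminus F$ let $L_r=\varphi^*\gamma^*$, where $\gamma$ is the tautological line bundle, and let $z_r$ be given by the inclusion of $\gamma$ in $V_r$. The normal bundle $\nu$ of $F$ is $V_r\otimes_{\F_r}E$, where $E=\Hom_{K_r}(V_r,\nu)$. On a $K$-equivariant tubular neighbourhood of $F$, let $L_r$ be the pull-back of $E$ and $z_r$ the tautological section. On the overlap there is a unique isomorphism of line bundles matching the two sections, and we glue by it. Then (C1) holds, and $z^i$ has zero set $M_i$ by (c).

Let $P_x\subset K_r$ be the stabilizer in (C2). It is connected, fixes $x$, and acts trivially on $(L_r)_x$ by construction. Let $q\ne r$. If $z_q(x)\ne0$, then $P_x$ acts trivially on $(L_q)_x$ because $z_q$ is invariant. Suppose $z_q(x)=0$. After moving $x$ by $K_r$, we may assume that the circles $S_i$ with $i\in I_r\cap I(x)$ generate a maximal torus of $P_x$. By Lemma~\ref{lemm:cross}, they act trivially on the normal plane $\C_j\otimes(L_q)_x$ of $M_j$ for $j\in I_q$. Hence $P_x$ acts trivially on $(L_q)_x$, proving (C2).
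\end{proof}

From now on, coordinates on $M$ always have the $M_i$ as their zero sets.

\section{Non-singular roots}\label{sect:ns}

In this section we characterize, in terms of the $T$-action, the realizability of a single root of type 2 and of a set of roots of type 1.

Theorem~\ref{theo:coord} with $\Phi=\emptyset$ gives coordinates $(\cL_i,\zeta_i)_{i\in[m]}$ on the $T^m$-manifold $M$. They are unique by Lemma~\ref{lemm:unique}. We regard $\zeta_i$ as a section of weight $e_i$ of the complex line bundle $\cL_i$, cutting out $M_i$. Changing the sign of $v_i$ replaces $(\cL_i,\zeta_i)$ by its complex conjugate. If $(L_r,z_r)$ are coordinates for a $\Phi$-action, then unitary refinement into singletons shows that
\begin{equation}\label{eq:canon}
(L_r\otimes_{\F_r}\C,\ z^i)\cong(\cL_i,\zeta_i)\qquad\text{for }i\in I_r.
\end{equation}

\begin{defi}\label{defi:ns}
(1) Let $\alpha\in R(M)$ be of type 2, with signs chosen so that $\alpha=e_i-e_j$. We call $\alpha$ \emph{non-singular} if there is a $T^m$-isomorphism $\cL_i\cong\cL_j$ under which $a\zeta_i+b\zeta_j$ is transverse to the zero section for all $(a,b)\in\C^2\setminus\{0\}$.

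(2) A subset $\{\pm e_i\}_{i\in\Omega_1}$ of $R(M)$ is \emph{non-singular} if there are real $T^m$-line bundles $E_i$, isomorphisms $E_i\otimes\C\cong\cL_i$ of $T^m$-bundles, and invariant sections $t_i$ of $E_i$ with the following property. The section $(\zeta_i,t_i)_{i\in\Omega_1}$ of $\bigoplus(\C\oplus\R)\otimes E_i$ is transverse to $\bigoplus W_i\otimes E_i$ for all real linear subspaces $W_i\subset\C\oplus\R$. A root $\pm e_i$ is non-singular if $\{\pm e_i\}$ is.

We denote the set of non-singular roots by $R^\circ(M)$.
\end{defi}

The following lemma extracts a smaller base from a function without critical points.

\begin{lemm}\label{lemm:flow}
Let $Y$ be a compact $H$-manifold with corners with invariant boundary functions $f_k$. Consider either of the following settings:
\begin{enumerate}
\item[(a)] $t=f_j$, $\rho=f_i+f_j$ and $h=t/\rho$, where $i\ne j$;
\item[(b)] $t$ is a smooth function transforming under $H$ by a character $H\to\{\pm1\}$, $\rho=f_i+t^2$ and $h=t/\sqrt\rho$.
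\end{enumerate}
Call the remaining $f_k$ lateral, and put $C=\rho^{-1}(0)$ and $Y_0=t^{-1}(0)$. Assume that, at each point outside $C$, $dh$ is not in the span of the differentials of the lateral $f_k$ vanishing there. In case {\rm(b)} assume also that, at each point of $C$, $dt$ is not in the span of the differentials of all the $f_k$ vanishing there.

Then $Y_0$ is a manifold with corners whose boundary functions are $\rho$ and the lateral $f_k$, and $Y$ is $H$-diffeomorphic to
\[
\{(y,a)\in Y_0\times\R: 0\le a\le\rho(y)\}\quad\text{or}\quad\{(y,a)\in Y_0\times\R: a^2\le\rho(y)\}
\]
respectively, where $a$ transforms like $t$. Up to positive factors, the lateral functions become $f_k(y)$, the pair $(f_j,f_i)$ becomes $(a,\rho(y)-a)$ in case {\rm(a)}, and $f_i$ becomes $\rho(y)-a^2$ in case {\rm(b)}.
\end{lemm}

\begin{proof}
The claim on $Y_0$ follows from the implicit function theorem. Near a point of $C$, the functions $t$, $\rho$ and the lateral $f_k$ vanishing at the point are part of a coordinate system. There we take the vector field $\partial/\partial t$, which increases $h$ off $C$. Near any other point we take a vector field which increases $h$ and is tangent to the lateral faces. Patch these fields together and average over $H$, with the sign character in case (b). We get a vector field $\xi$, tangent to the lateral faces, such that $\xi h>0$ off $C$, and such that $\xi t=1$ and $\xi\rho=0$ on $\{\rho<\varepsilon\}$ for some $\varepsilon>0$.

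A trajectory outside $C$ stays in a compact subset of $Y\setminus C$, on which $\xi h$ is bounded below by a positive number. It can end only on the non-lateral faces. So along it $h$ runs through its whole range, which is $[0,1]$ or $[-1,1]$, and it meets $Y_0$ exactly once. Let $p\colon Y\to Y_0$ be the projection along trajectories, extended by the identity on $C$. Then $(p,h)$ is a diffeomorphism from $Y\setminus C$ to the product of $Y_0\setminus C$ and the range of $h$.

Put $a=h\cdot(\rho\circ p)$ in case (a) and $a=h\sqrt{\rho\circ p}$ in case (b), with $a=0$ on $C$. On $\{\rho<\varepsilon\}$ we have $a=t$, the map $p$ is the flow for time $-t$, and the inverse of $(p,a)$ is the flow for time $a$. Hence $(p,a)$ is an equivariant diffeomorphism onto the stated set. It matches the faces, and so it matches their defining functions up to positive smooth factors.
\end{proof}

\begin{prop}\label{prop:ns}
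A root $\alpha$ of type 2 is non-singular if and only if $\{\pm\alpha\}$ is realized. A subsystem $\{\pm e_i\}_{i\in\Omega_1}$ is non-singular if and only if it is realized.
\end{prop}

\begin{proof}
Suppose that the subsystem is realized, and take coordinates. By \eqref{eq:local}, the image of the differential of $z\colon Z\to V$ contains $V_r$ where $z_r=0$, and contains the orthogonal complement of $\R z_r$ in $V_r$ elsewhere. So $z$ is transverse to $\bigoplus W_r$ for all real subspaces $W_r\subset V_r$. Together with \eqref{eq:canon}, this gives non-singularity.

Conversely, let $\alpha=e_i-e_j$ be non-singular. Identify $\cL_i$ with $\cL_j$, and form the bundle $Z\to M$ of unit covectors for this one bundle and the other $\cL_k$. Its structure group is the group $H$ of the model $V=V_{\{\pm\alpha\}}$. Lemma~\ref{lemm:base}, applied to $T^m$, gives $Z\cong Z(Y,\C^m)$ with $Y=Z/T^m$.

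We check the hypothesis of Lemma~\ref{lemm:flow}(a). Where exactly one of $f_i,f_j$ vanishes, $dh$ is a non-zero multiple of its differential. Where neither vanishes, $z^j/z^i$ is a submersion by non-singularity, so the pull-back of $dh$ to $Z$ is non-zero. On the other hand, the pull-back of $df_k=d|z^k|^2$ is zero wherever $f_k=0$. Thus the lemma applies. Substituting $a=|u_j|^2$, we obtain a $T^m\times H$-diffeomorphism $Z(Y,\C^m)\cong Z(Y_0,V)$. Hence $M\cong X(Y_0,V)$ carries a $\{\pm\alpha\}$-action.

Finally, let $\{\pm e_1,\dots,\pm e_b\}$ be non-singular. Form $Z$ from $E_1,\dots,E_b$ and the other $\cL_k$. The $t_q$ become functions on $Z$ and on $Y^0=Z/T^m$. Let $Z^q\subset Z$ and $Y^q\subset Y^0$ be defined by $t_1=\dots=t_q=0$. Take $W_i=\C$ for $i<q$ and $W_i=\C\oplus\R$ for $i>q$ in the definition. This shows that $Z^{q-1}$ is a submanifold on which $(z^q,t_q)$ is transverse to every subspace of $\C\oplus\R$. So, on $Z^{q-1}$, the function $t_q/\sqrt{f_q+t_q^2}$ is regular where $f_q\ne0$, and $t_q$ is regular where $f_q=t_q=0$. Arguing as in the previous paragraph, we may apply Lemma~\ref{lemm:flow}(b) successively to $(Y^{q-1},t_q)$ for $q=1,\dots,b$. At each step we regard $a$ as a new real coordinate, so that the summand $\C_q$ of the model is replaced by $\C_q\oplus\R$ and $Y^{q-1}$ by $Y^q$. In the end $M\cong X(Y^b,V)$ as a $T^m$-manifold, where $V$ is the model of $\{\pm e_1,\dots,\pm e_b\}$.
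\end{proof}

\begin{rema}
The proof shows that $e_i-e_j$ is non-singular if and only if $\cL_i\cong\cL_j$ equivariantly and, for some invariant metrics, $|\zeta_j|/|\zeta_i|$ has no critical point outside $M_i\cup M_j$. In that case $M_j/T$ is a deformation retract of $M/T$. So $R^\circ(M)$ is sensitive to the fundamental groups of the orbit space and its faces, which $R(M)$ does not see.
\end{rema}

\section{Extended compact Lie group actions}\label{sect:main}

In this section we prove Theorems~\ref{theo:1} and~\ref{theo:2}. For a subsystem $\Phi$, let $\Omega_1$ contain one element of each B-block, chosen arbitrarily, and put $\Phi_1=\{\pm e_i\}_{i\in\Omega_1}$.

\subsection{Realization}

\begin{lemm}\label{lemm:mean}
Let $K$ be a compact connected Lie group with maximal torus $T'$. If a $K$-equivariant complex line bundle has a nowhere vanishing $T'$-invariant section $\sigma$, then it has a nowhere vanishing $K$-invariant section.
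\end{lemm}

\begin{proof}
Since $K/T'$ is simply connected, we can write $(k\sigma)(x)=e^{\ell(k,x)}\sigma(x)$ with $\ell$ smooth and $\ell(1,x)=0$. By continuity, $\ell(gk,x)=\ell(g,x)+\ell(k,g^{-1}x)$. Hence $\sigma(x)\exp\int_K\ell(k,x)\,dk$ is invariant.
\end{proof}

\begin{theo}\label{theo:real}
A subsystem $\Phi$ of $R(M)$ is realized if and only if each of its roots of type 2 is non-singular and $\Phi_1$ is non-singular.
\end{theo}

\begin{proof}
A $\Phi$-action restricts to a $\Phi_1$-action and to a $\{\pm\alpha\}$-action for each $\alpha\in\Phi$. So the conditions are necessary by Proposition~\ref{prop:ns}. We prove that they are sufficient.

\smallskip\noindent\emph{Step 1.} Let $\cP$ be a partition of $[m]$ such that $e_i-e_j\in R^\circ(M)$ whenever $i\neq j$ lie in the same member. We claim that the $T^m$-action extends to $\U(\cP)$. We use induction on $m-|\cP|$, the case of singletons being trivial.

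Take distinct $i,j$ in a member $I$ of $\cP$, and split $I$ into $I\setminus\{j\}$ and $\{j\}$ to get a partition $\cP'$. By induction $\U(\cP')$ acts on $M$, and this action has coordinates by Theorem~\ref{theo:coord}. Choose a set $\Omega$ of representatives for $\cP'$ containing $i$ and $j$, and put $N=\bigcap_{k\notin\Omega}M_k$. Note that $N$ is defined by the torus action alone.

By Proposition~\ref{prop:ns}, $M$ also has a $\{\pm(e_i-e_j)\}$-action, which may be unrelated to the action of $\U(\cP')$. Restrict its coordinates to $N$. The blocks are now $\{i,j\}$ and the other singletons of $\Omega$, so the model is $V|_\Omega$, where $V$ is the complex model of $\cP$. Write $N=X(Y,V|_\Omega)$ and change the model to obtain the $\U(\cP)$-manifold $X=X(Y,V)$. By unitary refinement, $X$ is a $\U(\cP')$-manifold with coordinates, and $X|_\Omega=N=M|_\Omega$ with the same zero sets. Proposition~\ref{prop:core} gives a $\U(\cP')$-diffeomorphism $X\cong M$. It is in particular $T^m$-equivariant, so it transports the $\U(\cP)$-action to $M$ as claimed.

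\smallskip\noindent\emph{Step 2.} Now let $\cP$ be the partition into the blocks of $\Phi$, let $\Omega\supset\Omega_1$ be a set of representatives, and put $N=\bigcap_{k\notin\Omega}M_k$. By Proposition~\ref{prop:ns} there is a $\Phi_1$-action on $M$. Take coordinates for it. Their blocks are singletons, so we index the line bundles $L_i$ by $i\in[m]$.

Suppose that $i\in\Omega$ lies in a D-block, and let $j$ be another element of that block. Both $e_i-e_j$ and $e_i+e_j$ are non-singular, so $\cL_i\cong\cL_j$ and $\cL_i\cong\overline{\cL_j}$. By \eqref{eq:canon}, $L_i^{\otimes2}$ has a nowhere vanishing $T^m$-invariant section. By Lemma~\ref{lemm:mean}, it has a $K_{\Phi_1}$-invariant one, say $\sigma$. Then $\{\ell\in L_i:\ell\otimes\ell\in\R_{\ge0}\,\sigma\}$ is an invariant real line bundle with complexification $L_i$. Replace $L_i$ by it and regard the summand $\C_i$ of the model as real. Conditions (C1) and (C2) still hold.

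Do this for every D-block and restrict to $N$. We obtain coordinates on $N$ with model $V_\Phi|_\Omega$. Let $Y$ be their base, and form the $K_\Phi$-manifold $X=X(Y,V_\Phi)$. By unitary refinement it is a $\U(\cP)$-manifold with coordinates, and $X|_\Omega=N$. By Step 1 and Theorem~\ref{theo:coord}, the same is true of $M$. Proposition~\ref{prop:core} gives a $T^m$-diffeomorphism $X\cong M$, and hence a $\Phi$-action on $M$.
\end{proof}

\subsection{Conjugacy}

\begin{theo}\label{theo:conj}
Let $\Phi$ have $d$ D-blocks, and let $G_1$ be an extension with root system $\Phi_1$. The extensions containing $G_1$ with root system $\Phi$ fall into at most $2^{d\,b_1(M)}$ equivalence classes.
\end{theo}

\begin{proof}
By Lemma~\ref{lemm:group}, these extensions are the images of $\Phi$-actions which restrict to one fixed $\Phi_1$-action. Two such actions with isomorphic bases have equivalent images, so it suffices to count bases.

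Let $\Omega$ and $N$ be as in Step 2 above. Let $Y$ be the base of one of the actions, so that $N=X(Y,V_\Phi|_\Omega)$. The group of the model $V_\Phi|_\Omega$ lies in $K_{\Phi_1}$, so its action on $N$ is the same for all the $\Phi$-actions considered. On $N$, complexify the line bundles belonging to the D-blocks. This replaces $d$ factors $\{\pm1\}$ of $H$ by circles, giving a group $\widehat H$, and it replaces the base by $\widehat H\times_HY$. Lemma~\ref{lemm:unique} now applies and identifies $\widehat H\times_HY$ with a base $\widehat Y$ which does not depend on the $\Phi$-action. Therefore $Y\cong\mu^{-1}(1)$ for a smooth $\widehat H$-map
\[
\mu\colon\widehat Y\to\widehat H/H=(S^1/\{\pm1\})^d.
\]

Fix one of the actions for reference, with base $Y_0$ and map $\mu_0$. It identifies $\widehat Y/\widehat H=Y_0/H$ with $M/K_\Phi$. The ratio $\mu/\mu_0$ is $\widehat H$-invariant. So it defines a map $M\to\widehat H/H$, and hence a class in $(H^1(M;\Z)\otimes\Z/2)^d$. This group has order $2^{d\,b_1(M)}$.

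Suppose that $\mu$ and $\mu'$ give the same class. Then $\mu'/\mu$ lifts on $M$ to a map $g$ into the covering torus $(S^1)^d\subset\widehat H$. The lift is constant on the $K_\Phi$-orbits because they are connected. So we may regard $g$ as an invariant map on $\widehat Y$, and it is smooth because it lifts a smooth map. The automorphism $y\mapsto g(y)^{-1}y$ of $\widehat Y$ takes $\mu^{-1}(1)$ onto $\mu'^{-1}(1)$. Thus the two bases are isomorphic.
\end{proof}

\subsection{Maximal extensions}

\begin{coro}\label{coro:union}
For every torus manifold, $R^\circ(M)$ is a subsystem of $R(M)$ and is the union of the root systems of all extensions. Every subsystem of $R^\circ(M)$ with at most one B-block is realized. In particular, this holds for every irreducible subsystem, and for the set of all non-singular roots of type 2.
\end{coro}

\begin{proof}
Proposition~\ref{prop:ns} shows that $R^\circ(M)$ is the union. Let $\alpha\in\Delta(G)$ and $\beta\in\Delta(G')$, and let $g\in N_G(T)$ represent $r_\alpha$. Then $gG'g^{-1}$ is an extension with root $r_\alpha(\beta)$. So $R^\circ(M)$ is a subsystem. The rest is Theorem~\ref{theo:real}.
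\end{proof}

\begin{theo}\label{theo:max}
Suppose that $R(M)$ has no root of type 1, or that $b_1(M)=0$ and $R^\circ(M)$ has no root of type 1. Then equivalence classes of extensions correspond bijectively to subsystems of $R^\circ(M)$. If $G_M$ is an extension with root system $R^\circ(M)$, then every extension is equivalent to a subgroup of $G_M$.
\end{theo}

\begin{proof}
If $e_i-e_j$ and $e_i+e_j$ lie in $R(M)$, then so does $e_i$, since $\Hom(T,S^1)$ is a direct summand of $\Z^m$. So under either hypothesis every subsystem $\Phi$ of $R^\circ(M)$ has $\Phi_1=\emptyset$ and $d\,b_1(M)=0$. By Theorems~\ref{theo:real} and~\ref{theo:conj}, with $G_1=T$, it is realized by exactly one class of extensions. By the last paragraph of Section~\ref{sect:sub}, this class contains a subgroup of $G_M$.
\end{proof}

The next lemma completes the proof of Theorem~\ref{theo:2}. Its first conclusion is already in \cite[Section 3.2]{ku-ma}.

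\begin{lemm}\label{lemm:type1}
If $R(M)$ has a root of type 1, then $H^*(M)$ is not generated by $H^2(M)$, $\chi(M)$ is even, and all Pontryagin numbers of $M$ vanish.
\end{lemm}

\begin{proof}
Let $\alpha=e_i\in R(M)$. By Lemma~\ref{lemm:cross}, every fixed point $p$ lies in $M_i$ and has $\alpha$ as a weight. No $M_i$ contains all fixed points when $H^*(M)$ is generated by $H^2(M)$; see \cite{ma-pa06} and \cite[Section 3.2]{ku-ma}. The component of $M^{\Ker\alpha}$ through $p$ is a closed orientable surface with a non-trivial circle action and a fixed point, so it is a $2$-sphere. These spheres divide $M^T$ into pairs, and $\chi(M)=|M^T|$ is even. The normal bundle of such a sphere splits under $\Ker\alpha$ into complex line bundles. Their weights at the two poles agree, because $T=v_i(S^1)\times\Ker\alpha$ and the first factor acts trivially on them at both poles. The weights tangent to the sphere are opposite. Hence the contributions of the two poles to the localization formula for any Pontryagin number cancel.
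\end{proof}

\begin{exam}
Let $X$ be a complete non-singular toric variety. Then $H^*(X)$ is generated by $H^2(X)$, and $\Aut(X)$ contains an extension with root system $R(X)$ by \cite[Section 6]{ku-ma}. So every compact connected Lie subgroup of $\Diff(X)$ containing $T$ is smoothly conjugate to a group of algebraic automorphisms. This includes the toric manifolds of \cite{suya14}, which are not quasitoric and hence are not covered by \cite{wiem14}.
\end{exam}

\section{Stable complex structures}\label{sect:J}

In this section we treat the stable complex version of the problem. Let $J$ be a $T$-invariant complex structure on $\tau M\oplus\R^k$. It orients the normal bundles of the $M_i$, and we choose the sign of $v_i$ so that $S_i$ acts on the normal bundle with weight $+1$. With these signs, $R(M,J)$ is the set of elements of $R(M)$ of the form $e_i-e_j$. We call two invariant stable complex structures \emph{similar} if they give the same signs. Similar structures have the same root system.

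\begin{theo}\label{theo:J}
There is an extension $G_J$ with root system $R(M,J)\cap R^\circ(M)$ which preserves a stable complex structure similar to $J$. Every extension preserving a structure similar to $J$ is equivalent to a subgroup of $G_J$.
\end{theo}

\begin{proof}
The subsystem $\Phi=R(M,J)\cap R^\circ(M)$ has only A-blocks, and the signs given by $J$ suit it. By Theorem~\ref{theo:real} it is realized by an extension $G_J$. If $G$ preserves a structure similar to $J$, then no minus sign occurs in the signed permutations in the proof of Lemma~\ref{lemm:roots}. So $\Delta(G)\subset\Phi$, and Theorem~\ref{theo:conj} shows that $G$ is equivalent to the subgroup of $G_J$ with the same roots.

It remains to construct the invariant structure. Write $M=X(Y,V)$ with $V=V_\Phi$, and let $\Omega$ be a set of representatives of the $s$ blocks. The manifold $N=M|_\Omega$ is a union of components of the fixed set of a subtorus, so it inherits an invariant stable complex structure from $J$. The map $y\mapsto[y,(\sqrt{f_r(y)})_r]$ embeds the interior of $Y$ as an open subset of $N=X(Y,V|_\Omega)$, with $h\in H$ acting as $h^{-1}\in T^\Omega$. The flow of an invariant inward vector field embeds $Y$ in its interior. Hence $\tau Y$ has an $H$-invariant stable complex structure.

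The manifold $Z(Y,V)$ is cut out of $Y\times V$ by $s$ invariant equations with independent differentials, and it is a principal bundle over $M$ for the $s$-torus $H$. So, after pulling back to $Z(Y,V)$,
\[
\tau M\oplus\R^{2s}\cong\tau Y\oplus V
\]
as $K_\Phi\times H$-bundles. Dividing by $H$ gives a $G_J$-invariant stable complex structure on $M$. Along $M_i$, the circle $S_i$ acts with weight $+1$ on $\C_i\subset V$ and trivially on the other summands. Thus this structure is similar to $J$.
\end{proof}

\begin{exam}\label{exam:J}
Let $M=S^4\times S^4\subset(\C_1\oplus\R\oplus\C_3)\times(\C_2\oplus\R\oplus\C_4)$. It has invariant stable complex structures, since $\tau M\oplus\R^2\cong\C^4\oplus\R^2$. The $v_i$ form a basis, so $R(M,J)$ is of type $A_3$ for every $J$. If $e_1-e_2$ were non-singular, then $\U(2)$ would act on $M_3\cap M_4=S^2\times S^2$. By $(*)$ it would have four fixed points, with tangent representation $\C^2$. But an action of cohomogeneity one on a closed connected manifold has at most two singular orbits. Hence no extension has root system $R(M,J)$, whether or not it preserves $J$.
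\end{exam}

\section{Torus manifolds with roots of type 1}\label{sect:ex}

In this section we prove the three parts of Theorem~\ref{theo:3} in turn.

\begin{lemm}\label{lemm:two}
Let $G$ be an extension having $e_1$ and $e_2$ as roots, and let $T'\subset T$ be the identity component of their common kernel. Then every component of $M^{T'}$ which contains a $T$-fixed point is covered by $S^4$ if $e_1-e_2\in\Delta(G)$, and by $S^2\times S^2$ otherwise.
\end{lemm}

\begin{proof}
The group $\SO(5)$ in the first case, or $\SO(3)\times\SO(3)$ in the second, acts on the component through $p\in M^T$. The tangent weights of this component at $p$ are $\pm e_1,\pm e_2$. By Lemma~\ref{lemm:roots} and $(*)$, these are exactly the roots of that group which are not roots of its isotropy group at $p$. So the action is transitive, and the isotropy group has identity component $\SO(4)$ or $\SO(2)\times\SO(2)$.
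\end{proof}

We shall use connected sums along orbits. If two $K'\times T^k$-manifolds have orbits with tubular neighbourhoods $T^k\times D$, where $D$ is the unit disc of the same orthogonal $K'$-module, we remove the interiors of these neighbourhoods and glue the boundaries. The result is again a $K'\times T^k$-manifold.

\begin{exam}
Let $X=S^8\subset(\C_1\oplus\C_2\oplus\R)\oplus\C_3\oplus\C_4$ with its action of $\SO(5)\times T^2$. Let $X'=S^4\times S^4$ be as in Example~\ref{exam:J}, with its action of $\SO(3)\times\SO(3)\times T^2$. In both cases $T^2=S_3\times S_4$. Consider the orbit $|z_3|^2=|z_4|^2=1/2$ in $X$ and the orbit $|z_3|=|z_4|=1$ in $X'$. Both have normal space $\C_1\oplus\C_2\oplus\R^2$. For $i=1,2$, the subgroup $\SO(3)$ with root $e_i$ acts on the sum of $\C_i$ and an axis of $\R^2$. This is the first axis in $X$ and the $i$-th axis in $X'$.

Form the connected sum along these orbits, gluing by a rotation of $\R^2$ through an angle $\theta$. The gluing maps are $T^4$-equivariantly isotopic, so the resulting torus manifold $M$ does not depend on $\theta$. It is simply connected by van Kampen's theorem, as the orbits have codimension six. The choice $\theta=0$ shows that $e_1$ is realized, and $\theta=\pi/2$ shows that $e_2$ is. However, the fixed set of $T^2$ in $M$ is $S^4\sqcup(S^2\times S^2)$. By Lemma~\ref{lemm:two}, no extension has both roots. This proves Theorem~\ref{theo:3}(1).
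\end{exam}

Contractible manifolds were used to build non-linear actions on spheres by Montgomery and Samelson \cite{mo-sa61}, and to build non-conjugate tori acting on torus manifolds by Wiemeler \cite{wiem13}. In the next example the torus action stays linear and the groups are maximal.

\begin{exam}
Mazur \cite{mazu61} constructed a compact contractible $4$-manifold $W$ with $\pi_1(\partial W)\ne1$ and $W\times[0,1]\cong D^5$. For $k\ge1$ let $W_k$ be the boundary connected sum of $k$ copies of $W$, with a boundary function $f$. Consider the $\SO(3)$-manifold $\Sigma_k=Z(W_k,\R^3)$. As an $\SO(2)$-manifold it is $Z(Y,\C)$ with $Y=\{(y,a):a^2\le f(y)\}$. This $Y$ is $W_k\times[0,1]$ with rounded corners, hence is $D^5$. So $\Sigma_k$ is $\SO(2)$-diffeomorphic to the unit sphere of $\C\oplus\R^5$.

Let $\SO(3)\times T^4$ act linearly on $S^{10}\subset(\C_1\oplus\R)\oplus\C^4$. Take the connected sum with $\Sigma_k\times T^4$ along free $T^4$-orbits fixed by $\SO(3)$. By the uniqueness of equivariant tubular neighbourhoods, the complement of the open disc removed from $\Sigma_k$ is a linear $\SO(2)$-disc, attached by an orthogonal map. So the sum is $T^5$-diffeomorphic to the standard $S^{10}$. We obtain an extension $G_k\cong\SO(3)\times T^4$ of the standard torus action, with root system $\{\pm e_1\}$.

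Let $F$ be the fixed set of its commutator subgroup $\SO(3)$. Then $F/G_k=F/T$ is the interior connected sum of a $3$-simplex and $\partial W_k$. Its fundamental group is the free product of $k$ copies of $\pi_1(\partial W)$. By Grushko's theorem, no two of the $G_k$ are conjugate in $\Homeo(S^{10})$.

Suppose that $G_k$ lies in a larger extension $G$. Passing to the centralizer of a subtorus, we may assume that $\Delta(G)$ has rank two. Lemma~\ref{lemm:two} excludes $\{\pm e_1,\pm e_j\}$, since the fixed set in that lemma is $S^4$. So, for suitable signs and some $i,j\ne1$,
\[
\Delta(G)=\{\pm e_1,\pm e_j,\pm e_1\pm e_j\}\quad\text{or}\quad\Delta(G)=\{\pm e_1,\pm(e_i-e_j)\}.
\]
Write $S^{10}=X(Y',V_{\Delta(G)})$. Then $F$ is the set where the component of $u$ in $\C_1\oplus\R$ vanishes. In the first case $F/T=Y'/H=S^{10}/G$, which is simply connected because $G$ is connected. In the second case, shrinking $|u_j|^2$ to zero while keeping $y$ fixed is a deformation retraction of $F/T$ onto $(F\cap M_j)/T$, which is a triangle. Both contradict $\pi_1(F/T)\ne1$. Hence $G_k$ is maximal, proving Theorem~\ref{theo:3}(2).
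\end{exam}

\begin{exam}
Let $S^1$ rotate the unit ball of $\C\oplus\R$, and let $U$ be the complement of a thin invariant open solid torus in its interior. Choose an invariant boundary function $f$ on $U$ and an invariant map $U\to S^1$ inducing an isomorphism of fundamental groups. Let $E_0$ and $E_1$ be the pull-backs of the trivial and the M\"obius line bundles, with their metrics. The group $\SO(4)\times S^1$ acts effectively on
\[
M(E_k)=\{(y,u): y\in U,\ u\in\R^4\otimes(E_k)_y,\ |u|^2=f(y)\}\qquad(k=0,1).
\]
We have $\R^4\otimes E_k=\C^2\otimes_\C(E_k\otimes\C)$, and both complexifications are equivariantly trivial. So the two manifolds are the same $T^3$-manifold $M\cong\partial(U\times D^4)$. It is a torus manifold with $\pi_1(M)=\Z$, and both actions have root system $\{\pm e_1\pm e_2\}$.

The points with a given principal isotropy group $\SO(3)$ in the commutator subgroup $\SO(4)$ form the double cover of the interior of $U$ determined by $E_k$. This set is connected for $k=1$ and disconnected for $k=0$. Hence the two extensions are not conjugate. This proves Theorem~\ref{theo:3}(3), and shows that the bound of Theorem~\ref{theo:conj} is attained for $d=b_1(M)=1$.
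\end{exam}

\begin{thebibliography}{99}
\bibitem{bbcg} A. Bahri, M. Bendersky, F. R. Cohen and S. Gitler, \emph{Operations on polyhedral products and a new topological construction of infinite families of toric manifolds}, Homology Homotopy Appl. 17 (2015); arXiv:1011.0094.
\bibitem{bred72} G. E. Bredon, \emph{Introduction to Compact Transformation Groups}, Academic Press, 1972.
\bibitem{cox95} D. A. Cox, \emph{The homogeneous coordinate ring of a toric variety}, J. Algebraic Geom. 4 (1995), 17--50.
\bibitem{de70} M. Demazure, \emph{Sous-groupes alg\'ebriques de rang maximum du groupe de Cremona}, Ann. Sci. \'Ecole Norm. Sup. (4) 3 (1970), 507--588.
\bibitem{ha-ma03} A. Hattori and M. Masuda, \emph{Theory of multi-fans}, Osaka J. Math. 40 (2003), 1--68.
\bibitem{kars} Y. Karshon, \emph{Functoriality for symplectic and contact cutting, and equivariant radial-squared blowups}, arXiv:2011.04015.
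\bibitem{ka-ku} Y. Karshon and S. Kuroki, \emph{Classification of locally standard torus actions}, arXiv:2507.15004.
\bibitem{kuro} S. Kuroki, \emph{Quasitoric manifolds, root systems and $J$-constructions of polytopes}, RIMS K\^oky\^uroku 2060.
\bibitem{ku-ma} S. Kuroki and M. Masuda, \emph{Root systems and symmetries of torus manifolds}, arXiv:1503.05264.
\bibitem{lerm95} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995), 247--258.
\bibitem{masu10} M. Masuda, \emph{Symmetry of a symplectic toric manifold}, J. Symplectic Geom. 8 (2010), 359--380.
\bibitem{ma-pa06} M. Masuda and T. Panov, \emph{On the cohomology of torus manifolds}, Osaka J. Math. 43 (2006), 711--746.
\bibitem{mazu61} B. Mazur, \emph{A note on some contractible $4$-manifolds}, Ann. of Math. (2) 73 (1961), 221--228.
\bibitem{mo-sa61} D. Montgomery and H. Samelson, \emph{Examples for differentiable group actions on spheres}, Proc. Nat. Acad. Sci. U.S.A. 47 (1961), 1202--1205.
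\bibitem{suya14} Y. Suyama, \emph{Examples of smooth compact toric varieties that are not quasitoric manifolds}, Algebr. Geom. Topol. 14 (2014), 3097--3106.
\bibitem{whit43} H. Whitney, \emph{Differentiable even functions}, Duke Math. J. 10 (1943), 159--160.
\bibitem{wiem12} M. Wiemeler, \emph{Torus manifolds with non-abelian symmetries}, Trans. Amer. Math. Soc. 364 (2012), 1427--1487; arXiv:0911.4936.
\bibitem{wiem13} M. Wiemeler, \emph{Exotic torus manifolds and equivariant smooth structures on quasitoric manifolds}, Math. Z. 273 (2013); arXiv:1110.1168.
\bibitem{wiem14} M. Wiemeler, \emph{Non-abelian symmetries of quasitoric manifolds}, M\"unster J. Math. 7 (2014); arXiv:1202.3581.
\end{thebibliography}

\end{document}
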